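\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{A lower bound theorem for square faces in plabic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1889, Roberts asserted that $n$ lines in general position form at least $n-2$
triangles. This number is the dimension of an associated polytope, and Felsner
and Kriegel proved that the bound remains valid for pseudolines, where the
polytope is of no help. For reduced plabic graphs of the Grassmannian
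$\Gr(k,n)$, triangles are replaced by square faces, and the corresponding
polytope, due to Galashin, Postnikov, and Williams, provides $n-3$ square faces
in every regular plabic graph.

In this article, we study the number of square faces of arbitrary reduced plabic
graphs, that is, the degrees in the flip graph of maximal weakly separated
collections. Our main result is that for $n\ge6$ and $2\le k\le n-2$ there are
always at least $\lceil n/2\rceil$ square faces, and that this is best possible
for every such $n$. Moreover, the bound $n-3$ holds for all plabic graphs of
$\Gr(k,n)$ if and only if $\min(k,n-k)\le3$. For $3\le k\le n/2$ we show that the
minimum lies between $n-3k+3$ and $n-k$, and we conjecture that it equals $n-k$.
\end{abstract}

\section{Introduction}

Every triangulation of a convex $n$-gon admits $n-3$ flips, one for each
diagonal, and $n-3$ is the dimension of the associahedron. Line arrangements
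behave similarly. Roberts~\cite{Roberts} stated that $n$ lines in general
position bound at least $n-2$ triangular cells, and Shannon~\cite{Shannon} proved
this by a dimension count. Such an argument needs coordinates, which pseudolines
do not have. Nevertheless the bound survives.

\begin{theorem}[Felsner and Kriegel~\cite{FK}]\label{thm:FK}
Every simple arrangement of $n$ pseudolines in the Euclidean plane has at least
$n-2$ triangular cells.
\end{theorem}

Since then, flip counts have been compared with dimension counts in several
settings. De~Loera, Santos, and Urrutia~\cite{DSU} showed that triangulations of
planar point sets have at least as many flips as the dimension of the secondary
polytope, and that this can fail in space. Felsner and Weil~\cite{FW} conjectured
an analogue of Theorem~\ref{thm:FK} for signotopes of higher rank.

Polygon triangulations and pseudoline arrangements can both be encoded by
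Postnikov's plabic graphs~\cite{Postnikov}, and in both cases flips become
\emph{square moves}. For the plabic graphs of the Grassmannian $\Gr(k,n)$ the
dimension count predicts $n-3$ square moves. To our knowledge, the only general
lower bound recorded so far is that one move is always available, which follows
from the connectivity of the flip graph~\cite{Postnikov,OPS}.

\medskip
We determine the least possible number of square moves for every $n\ge6$.
Although plabic graphs are planar objects, the analogue of Theorem~\ref{thm:FK}
fails by a factor of two: the correct value is $\lceil n/2\rceil$; see
Corollary~\ref{cor:main}. We first introduce the combinatorial model
(Section~\ref{ssec:plabic}), then state the results
(Section~\ref{ssec:results}), and finally compare them with the polytopal bound
(Section~\ref{ssec:regular}).

\subsection{Plabic graphs and weakly separated collections}\label{ssec:plabic}

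Throughout, $2\le k\le n-2$. We identify $[n]$ with $\ZZ_n$, place its elements
on a circle, and write $[i,j]$ for the cyclic interval from $i$ to $j$. For
brevity, $I-a+b$ stands for $(I\setminus\{a\})\cup\{b\}$.

Following Leclerc and Zelevinsky~\cite{LZ}, two $k$-subsets $I,J$ of $[n]$ are
\emph{weakly separated} if there are no four elements $a,b,c,d$ in this cyclic
order with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. A \emph{maximal
collection} is an inclusion-maximal family $\CC$ of pairwise weakly separated
$k$-subsets. Oh, Postnikov, and Speyer~\cite{OPS} proved that the maximal
collections are exactly the sets of face labels of the reduced plabic graphs for
the top cell of $\Gr(k,n)$. They are also the clusters of Pl\"ucker coordinates
in Scott's cluster structure~\cite{Scott}.

\begin{definition*}
A member $I=S+a+c$ of a maximal collection $\CC$ is a \emph{square} if there are
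$b,d\notin I$ such that $a,b,c,d$ appear in this cyclic order and
$S+a+b$, $S+b+c$, $S+c+d$, $S+d+a$ belong to $\CC$. We denote by $\mu(k,n)$ the
minimum number of squares in a maximal collection of $k$-subsets of $[n]$.
\end{definition*}

The squares are the square faces of the corresponding bipartite plabic graph,
and the \emph{square move} replaces $I$ by $S+b+d$. Hence $\mu(k,n)$ is the
minimum degree of the flip graph. Taking complements gives
$\mu(k,n)=\mu(n-k,n)$.

\subsection{A lower bound theorem for square faces}\label{ssec:results}

\begin{theorem}[Lower bound theorem]\label{thm:lower}
For $n\ge6$ and $2\le k\le n-2$, every maximal collection of $k$-subsets of $[n]$
has at least $\lceil n/2\rceil$ squares.
\end{theorem}

The proof is given in Section~\ref{sec:lower}. The bound does not come from a
weakness of the method, as the examples of Section~\ref{sec:examples} show.

\begin{theorem}[Collections with few squares]\label{thm:upper}
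For $3\le k\le n/2$, there is a maximal collection of $k$-subsets of $[n]$ with
at most $n-k$ squares.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $n\ge6$,
\[
\min_{2\le k\le n-2}\mu(k,n)\;=\;\mu(\lfloor n/2\rfloor,n)\;=\;\lceil n/2\rceil .
\]
\end{corollary}

For small $k$ more squares are forced.

\begin{proposition}\label{prop:smallk}
We have $\mu(k,n)\ge n-3k+3$. Moreover, $\mu(2,n)=\mu(3,n)=n-3$ for $n\ge6$.
\end{proposition}

Thus $\mu(k,n)=(1-o(1))n$ whenever $k=o(n)$. For $4\le k<\lfloor n/2\rfloor$ we do
not know the exact value. Since Theorem~\ref{thm:upper} is tight at both ends of
its range, we propose the following.

\begin{conjecture}\label{conj}
For $3\le k\le n-3$, we have $\mu(k,n)=\max(k,n-k)$.
\end{conjecture}

\subsection{Regular plabic graphs and the bound $n-3$}\label{ssec:regular}

Galashin, Postnikov, and Williams~\cite{GPW} associated with a generic convex
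$n$-gon a polytope of dimension $n-3$, the \emph{higher associahedron}. Its
vertices are the \emph{regular} plabic graphs for $\Gr(k,n)$, and its edges are
square moves. Consequently, a regular plabic graph has at least $n-3$ square
faces. It is known from small examples that not all plabic graphs are regular;
see~\cite{KK,GPW}. Theorem~\ref{thm:upper} and Proposition~\ref{prop:smallk}
identify the parameters for which the polytopal bound extends to all of them.

\begin{corollary}\label{cor:iff}
Let $n\ge6$. Every maximal collection of $k$-subsets of $[n]$ has at least $n-3$
squares if and only if $\min(k,n-k)\le3$.
\end{corollary}

In particular, for $\min(k,n-k)\ge4$ the flip graph is not $(n-3)$-connected.

\section{Preliminaries}\label{sec:prelim}

We work with the plabic tiling of~\cite{OPS}, which is the planar dual of the
bipartite plabic graph. Let $v_t=(\cos\frac{2\pi t}{n},\sin\frac{2\pi t}{n})$ and
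$v_I=\sum_{t\in I}v_t$. The \emph{intervals} $I_j=[j,j+k-1]$ yield the corners
$v_{I_1},\dots,v_{I_n}$ of a regular $n$-gon $Q$, in counterclockwise order.

Fix a maximal collection $\CC$. For a $(k-1)$-set $S$, call $t$ a \emph{label}
of $S$ if $S+t\in\CC$. If there are at least three labels, the convex hull of the
points $v_{S+t}$ is the \emph{white polygon} $W(S)$. For a $(k+1)$-set $L$, call
$t$ a \emph{label} of $L$ if $L-t\in\CC$. If there are at least three labels, the
convex hull of the points $v_{L-t}$ is the \emph{black polygon} $B(L)$. In both
cases every label gives a vertex, and edges correspond to cyclically consecutive
labels.

\begin{theorem}[Oh, Postnikov, and Speyer~\cite{OPS}]\label{thm:OPS}
Every maximal collection $\CC$ has $k(n-k)+1$ members, among them
$I_1,\dots,I_n$. Its white and black polygons form an edge-to-edge tiling of $Q$.
The map $I\mapsto v_I$ is a bijection from $\CC$ to the vertices of this tiling,
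and every interior edge lies in one white and one black polygon. The squares of
$\CC$ are the interior vertices of degree~$4$.
\end{theorem}

The statement on the size was obtained independently by Danilov, Karzanov, and
Koshevoy~\cite{DKK}. From now on we identify $I$ with $v_I$. There are
$V=(k-1)(n-k-1)$ interior vertices. Colors alternate around each of them, so an
interior vertex $I$ has even degree $2m(I)\ge4$ and lies in $m(I)$ polygons of
each color. Its white polygons have the form $W(I-a)$, whence $m(I)\le k$.

An edge at $I$ leads to a set $I-a+b$. We record it by a pair $(a,b)$ of
\emph{integers} with $a<b<a+n$. Its direction $v_b-v_a$ then has argument
$\pi(a+b)/n+\pi/2$.

\begin{lemma}\label{lem:turn}
Turn counterclockwise around a vertex $I$ through a corner of angle $\theta$.
\begin{enumerate}
\item[(i)] If the corner is white, then $a$ stays fixed and $b$ grows by
$n\theta/\pi$. If it is black, then $b$ stays fixed and $a$ grows by
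$n\theta/\pi$.
\item[(ii)] In a full turn around an interior vertex, both $a$ and $b$ grow by
$n$.
\item[(iii)] In the turn around $I_j$ from the edge $I_jI_{j+1}$ to the edge
$I_jI_{j-1}$, the value $a$ grows by $k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two edges of a white corner are $(a,b)$ and $(a,b')$ with $a<b,b'<a+n$. Their
arguments differ by $\pi(b'-b)/n$. This number lies in $(-\pi,\pi)$ and is
congruent to $\theta\in(0,\pi)$ modulo $2\pi$, so it equals $\theta$. Black
corners are analogous, which proves~(i).

By~(i), a full turn increases $a+b$ by $2n$. It restores both residues and keeps
$0<b-a<n$, so both entries grow by $n$. In~(iii) we start with $(j,j+k)$, and the
sum grows by $n-2$ because $Q$ has angles $\pi(n-2)/n$. The final pair has the
residues $j+k-1$ and $j-1$, so it is $(j+k-1,\,j-1+n)$.
\end{proof}

Hence the edges around an interior vertex of degree $2m$ are, in counterclockwise
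order,
\begin{equation}\label{eq:star}
\dots,\ (a_i,b_i),\ (a_i,b_{i+1}),\ (a_{i+1},b_{i+1}),\ \dots,
\end{equation}
where $(a_i)$ and $(b_i)$ are strictly increasing sequences with
$a_{i+m}=a_i+n$, $b_{i+m}=b_i+n$, and $a_i<b_i<b_{i+1}<a_i+n$.

\section{Lower bound theorem for plabic graphs}\label{sec:lower}

The idea is to let every interior edge point to one or both of its endpoints in
such a way that only squares receive more than half of their edges. Markings of
this kind were used for pseudolines in~\cite{FK} and for triangulations
in~\cite{DSU}. In our setting the resulting inequality has a boundary term which
depends on the collection, and most of the work goes into estimating it.

Let $e$ be an interior edge from $I$ to $I-a+b$. The other edge at $I$ of the
white polygon containing $e$ leads to a set $I-a+c$. The other edge at $I$ of the
black polygon containing $e$ leads to a set $I-d+b$. We say that $e$ \emph{points
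to} $I$ if the chords $ad$ and $bc$ of the circle cross. An edge which points to
both of its endpoints is called \emph{double}.

If $e$ joins $S+a$ and $S+b$, then its \emph{white labels} are the labels of
$W(S)$ other than $a,b$, and its \emph{black labels} are the labels of $B(S+a+b)$
other than $a,b$. Both sets are nonempty. They are disjoint, since black labels
belong to $S$ and white labels do not.

\begin{lemma}\label{lem:edge}
All white and black labels of an interior edge lie on the same arc between $a$
and $b$. The edge points to at least one endpoint. It is double if, along that
arc, a label of one color lies between two labels of the other color.
\end{lemma}

\begin{proof}
Let $c$ be a white and $d$ a black label. The vertices $v_S+v_c$ and
$v_S+v_a+v_b-v_d$ lie on opposite sides of the line through the edge. This means
that $v_c$ and $v_d$ lie on the same side of the chord $v_av_b$, which proves the
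first claim.

Order the arc from $a$ to $b$, and let $C$ and $D$ be the sets of white and black
labels. At the endpoint $S+a$, the neighboring edges use $c=\min C$ and
$d=\max D$. So the edge points to $S+a$ if and only if $\min C<\max D$. In the
same way, it points to $S+b$ if and only if $\min D<\max C$. The remaining claims
follow.
\end{proof}

\begin{lemma}\label{lem:vertex}
No edge points to a boundary vertex. At most $m$ edges point to an interior
vertex of degree $2m\ge6$.
\end{lemma}

\begin{proof}
If $I$ is an interval, then a chord with both ends in $I$ does not cross a chord
with both ends outside of $I$.

Now let $I$ be an interior vertex with edges as in~\eqref{eq:star}. For the edge
$(a_i,b_{i+1})$ we have $c=b_i$ and $d=a_{i+1}$, and both lie between $a_i$ and
$b_{i+1}$. Thus
\[
(a_i,b_{i+1})\text{ points to }I \iff b_i<a_{i+1}.
\]
For the edge $(a_i,b_i)$ we have $c=b_{i+1}$ and $d=a_{i-1}+n$, and both lie
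between $b_i$ and $a_i+n$. Thus
\[
(a_i,b_i)\text{ points to }I \iff b_{i+1}>a_{i-1}+n .
\]
Suppose that $m\ge3$ and that $(a_{i-1},b_{i-1})$ points to $I$. Then
$b_i>a_{i-2}+n=a_{i-2+m}\ge a_{i+1}$, so $(a_i,b_{i+1})$ does not point to $I$.
The $2m$ edges split into $m$ such pairs.
\end{proof}

Let $q$ be the number of squares, $\delta$ the number of double edges, and $e_j$
the number of interior edges at $I_j$.

\begin{proposition}\label{prop:count}
$\displaystyle 2q\;\ge\;\delta+\frac12\sum_{j=1}^n e_j$.
\end{proposition}

\begin{proof}
Let $E$ be the number of interior edges, and let $M$ be the sum of $m(I)$ over
all interior vertices. Counting endpoints gives $2E=2M+\sum_j e_j$. By
Lemma~\ref{lem:edge}, there are $E+\delta$ pairs $(e,I)$ such that $e$ points to
$I$. A square occurs in at most $4=m(I)+2$ of these pairs. Together with
Lemma~\ref{lem:vertex} this gives $E+\delta\le M+2q$.
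\end{proof}

We now examine the boundary. Let $P_j$ be the polygon containing the edge
$I_jI_{j+1}$. It is either $W(S_j)$ with $S_j=[j+1,j+k-1]$, or $B([j,j+k])$.
Since $2\le k\le n-2$, the polygons $P_1,\dots,P_n$ are pairwise distinct. Hence
$e_j\ge1$, and $e_j$ is odd if and only if $P_{j-1}$ and $P_j$ have different
colors.

\begin{lemma}\label{lem:big}
If $P_j$ is white and is not a triangle, then it has a double edge.
\end{lemma}

\begin{proof}
Besides $j$ and $j+k$, the polygon has at least two labels outside $[j,j+k]$.
Take an edge $e$ given by two consecutive ones. It is an interior edge, because
$I_jI_{j+1}$ is the only boundary edge whose endpoints intersect in $S_j$. Both
$j$ and $j+k$ are white labels of $e$, and its black labels lie in $S_j$, hence
between them. So $e$ is double by Lemma~\ref{lem:edge}.
\end{proof}

A \emph{white run} is a sequence $P_j,\dots,P_{j+t-1}$ of white polygons such
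that $P_{j-1}$ and $P_{j+t}$ are black. Its \emph{length} is $t$, and its
\emph{vertices} are $I_j,\dots,I_{j+t}$. We call the run \emph{tight} if all its
polygons are triangles and $e_i\le2$ holds at all its vertices.

\begin{lemma}\label{lem:tight}
A tight run $P_j,\dots,P_{j+t-1}$ has length $n-k-1$, and $j-1$ is a label of each
of its triangles.
\end{lemma}

\begin{proof}
By parity, $e_j=e_{j+t}=1$ and $e_i=2$ for $j<i<j+t$. Let $c_i$ be the label of
$P_i$ other than $i$ and $i+k$. The interior edge at $I_j$ lies in
$P_{j-1}=B([j-1,j+k-1])$ and leads to $S_j+c_j$, so $c_j=j-1$. For $j<i<j+t$, the
two interior edges at $I_i$ lie in a common black polygon, so
$I_i+c_{i-1}=I_i+c_i$. Finally, the interior edge at $I_{j+t}$ lies in
$B([j+t,j+t+k])$, so $c_{j+t-1}=j+t+k$. Altogether $t+k+1\equiv0\pmod n$.
\end{proof}

A tight run contributes less to the boundary term than the other runs. The next
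proposition finds the missing unit further inside the tiling.

\begin{proposition}\label{prop:extra}
Let $k\ge3$. If there is a tight run, then there is a double edge which does not
belong to any white polygon $P_j$.
\end{proposition}

\begin{proof}
After rotating the labels, the run is $P_1,\dots,P_{n-k-1}$, and $n$ is a label of
all its triangles. In this proof we compare elements in the order
$1<\dots<n$. The sets
\[
K_i=[i+1,i+k-1]+n\qquad(0\le i\le n-k)
\]
belong to $\CC$: the first and the last one are intervals, and the others are
given by Lemma~\ref{lem:tight}. For $1\le i\le n-k$ let $L_i=I_i+n$. It contains
$K_i$, $K_{i-1}$, and $I_i$. Hence $B_i=B(L_i)$ is a polygon with the labels $i$,
$i+k-1$, $n$, and possibly further labels between $i$ and $i+k-1$.

The set $L_i$ is a cyclic interval only for $i\in\{1,n-k\}$, and then $n$ is one
of its ends. Therefore every edge of $B_i$ which does not use the label $n$ is an
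interior edge. A white label $c$ of such an edge lies outside $L_i$. We call it
\emph{low} if $c<i$, and \emph{high} if $i+k-1<c<n$.

First, suppose that all $B_i$ are triangles. Choose a white label $c_i$ of the
edge $K_{i-1}K_i$ for each $i$. Since $c_1$ is high and $c_{n-k}$ is low, there is
an $i$ such that $c_i$ is high and $c_{i+1}$ is low. Then $\CC$ contains
\[
[i+1,i+k-2]+n+c_i\qquad\text{and}\qquad[i+2,i+k-1]+n+c_{i+1}.
\]
As $k\ge3$, the elements $c_{i+1}<i+1<i+k-1<c_i$ show that these sets are not
weakly separated, a contradiction.

So some $B_i$ has at least four labels. Let $i=t_0<t_1<t_2$ be the three smallest
ones. Let $e$ be the edge with labels $t_0,t_1$, and let $e'$ be the edge with
labels $t_1,t_2$. A high label of $e$ lies between the black labels $t_2$ and
$n$. A low label of $e'$ lies between the black labels $n$ and $t_0$. In either
case Lemma~\ref{lem:edge} yields a double edge. If neither case occurs, then $e$
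has a low label $c$ and $e'$ has a high label $c'$, and $\CC$ contains
\[
L_i-t_0-t_1+c\qquad\text{and}\qquad L_i-t_1-t_2+c'.
\]
Because of $c<t_0<t_2<c'$, these sets are not weakly separated. Hence $e$ or $e'$
is double.

Let $W(S)$ be the white polygon of this double edge. Then $n\in S\subset L_i$ and
$|S|=k-1\ge2$. Suppose that $S$ is a cyclic interval. Then $L_i$ contains $1$ or
$n-1$ and is a cyclic interval as well. So one of the two $k$-sets between $S$ and
$L_i$ is an interval, that is, the edge has an endpoint on the boundary. By
Lemma~\ref{lem:vertex} this is impossible for a double edge. Thus $W(S)$ is none
of the polygons $P_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By taking complements we may assume $k\le n/2$. If $k=2$, then $m(I)=2$ for each
of the $n-3$ interior vertices, and $n-3\ge n/2$. So let $k\ge3$. If all $P_j$
have the same color, then $e_j\ge2$ for all $j$, and Proposition~\ref{prop:count}
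gives $2q\ge n$.

Otherwise there are $\rho\ge1$ white runs, and exactly $2\rho$ of the numbers
$e_j$ are odd. With $x_j=\lfloor(e_j-1)/2\rfloor\ge0$,
Proposition~\ref{prop:count} becomes
\[
2q\;\ge\;n-\rho+\sum_{j=1}^n x_j+\delta .
\]
Let $\tau$ be the number of tight runs. A white run which is not tight has a
vertex with $x_j\ge1$ or, by Lemma~\ref{lem:big}, a polygon with a double edge.
Different white runs share no vertices $I_j$, and an edge lies in only one white
polygon. Hence these runs contribute at least $\rho-\tau$ to
$\sum_jx_j+\delta$. If $\tau\ge1$, then Proposition~\ref{prop:extra} provides a
double edge which has not been counted yet. We obtain
\[
2q\;\ge\;n-\tau+\min(\tau,1).
\]
For $\tau\le1$ we are done. By Lemma~\ref{lem:tight}, a tight run together with
the black polygon following it occupies $n-k\ge n/2$ boundary edges. So the only
other case is $\tau=2$ and $n=2k$. Here $2q\ge n-1$, and since $n$ is even,
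$2q\ge n$. \qed

\subsection{Proof of Proposition~\ref{prop:smallk}}

We add up the angles of the black polygons. By Lemma~\ref{lem:turn}, the black
corners at an interior vertex have total angle $\pi$, and those at a boundary
vertex have total angle $\pi(k-1)/n$. If $s_1,s_2,\dots$ are the numbers of
corners of the black polygons, this gives
\[
\sum_i(s_i-2)=V+k-1,\qquad\text{and hence}\qquad\sum_i s_i\le3(V+k-1).
\]
On the other hand, there are at least $3V-q$ black corners at interior vertices
and at least one at each boundary vertex. Therefore $3V-q+n\le3(V+k-1)$, that is,
$q\ge n-3k+3$. For $k=2$ this is the number of all interior vertices, so
$\mu(2,n)=n-3$.

Now let $k=3$. In view of Theorem~\ref{thm:upper}, it remains to show $q\ge n-3$.
View the pairs $S$ for which $W(S)$ is a polygon as sides or diagonals of a convex
$n$-gon with vertex set $[n]$. They do not cross. Indeed, if $S$ and $S'$ crossed,
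we could choose a label $x\notin S'$ of $S$ and a label $y\notin S$ of $S'$, and
then $S+x$ and $S'+y$ would not be weakly separated. Extend these pairs to a
triangulation $T$ of the $n$-gon.

An interior vertex $I$ which is not a square has $m(I)=3$, so it is a triangle of
$T$. It is not an ear of $T$, because ears are intervals. Since $T$ has $n-2$
triangles and at least two ears, and since $V=2(n-4)$, we get $q\ge n-4$. Suppose
that $q=n-4$. Then $T$ has exactly two ears, and every other triangle of $T$ is an
interior vertex with $m=3$.

Say that a diagonal $vx$ of $T$ is \emph{covered at} $v$ if $T$ has an edge $vy$
such that $\{v,x,y\}$ is a square. We claim that every diagonal $S$ of $T$ is
covered at one of its ends. It lies in a triangle which is not an ear, so $W(S)$
is a polygon. Among the three or more members of $\CC$ containing $S$, some set
$J$ is not a triangle of $T$. It is not an interval either, since an interval
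containing $S$ would be an ear of $T$. So $J$ is a square. Its second white
polygon comes from an edge of $T$ which shares an end with $S$, and the claim
follows.

Next let $v$ be one of the $n-2$ vertices of degree $d\ge3$ in $T$, with neighbors
$v+1=x_1,x_2,\dots,x_d=v-1$ in cyclic order. A square is neither a triangle of $T$
nor an interval. Hence a square $\{v,x_i,x_j\}$ corresponds to a diagonal $x_ix_j$
of the $d$-gon $x_1\cdots x_d$. By weak separation these diagonals do not cross.
If $d=3$, there are none. If $d\ge4$, two nonadjacent vertices of the $d$-gon are
incident to none of them, and $x_1,x_d$ are adjacent. In both cases some diagonal
$vx_i$ of $T$ with $1<i<d$ is not covered at $v$.

We have found $n-2$ ends at which a diagonal is not covered. But each of the $n-3$
diagonals has at most one such end. This contradiction shows $q\ge n-3$. \qed

\section{Examples with few squares: construction and properties}
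\label{sec:examples}

Let $3\le k\le n/2$, and fix a $k$-set $I\subset\ZZ_n$ without two cyclically
consecutive elements. For disjoint cyclic intervals $X=[p,s-1]$ and $Y=[s,z]$,
which may be empty, let
\[
I[X,Y]=(I\setminus X)\cup Y .
\]
We define $\CC_I$ to be the family of all $k$-sets of this form. The same recipe
applied to an interval $I$ gives the well-known rectangles collection;
cf.~\cite{Scott}. Spreading $I$ around the circle instead creates one vertex of
large degree, and we show that all squares gather around it.

\subsection{Weak separation and maximality}

\begin{lemma}\label{lem:ws}
Any two members of $\CC_I$ are weakly separated.
\end{lemma}

\begin{proof}
For $T=I[X,Y]$, let $f\colon\ZZ_n\to\{1,0,-1\}$ be $1$ on $Y$, be $-1$ on $X$, and
be $0$ elsewhere. Read around the circle starting from $s$, this function is
weakly decreasing. We call the gap between $s-1$ and $s$ the \emph{cut} of $f$.
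Define $f'$ in the same way for a second member $T'$. Note that $f>f'$ on
$T\setminus T'$ and $f<f'$ on $T'\setminus T$.

Suppose that $t_1,t_2,t_3,t_4$ appear in this cyclic order with
$t_1,t_3\in T\setminus T'$ and $t_2,t_4\in T'\setminus T$. One of the four arcs
between these points contains neither of the two cuts. After renumbering, and
possibly exchanging $T$ and $T'$, it is the arc from $t_1$ to $t_2$. Then
\[
f(t_1)>f'(t_1)\ge f'(t_2)>f(t_2),
\]
so $f(t_1)=1$ and $f(t_2)=-1$. Moreover, $f(t_3)\ge0$ and $f(t_4)\le0$. Thus $f$
increases both from $t_2$ to $t_3$ and from $t_4$ to $t_1$, although it has only
one cut.
\end{proof}

For $p\in I$ and $z\notin I$, represented by integers with $p<z<p+n$, let
\[
T(p,z)=I\bigl[[p,s-1],[s,z]\bigr],\qquad\text{where } z-s+1=|I\cap[p,z]| .
\]
In words, the elements of $I$ in $[p,z]$ are pushed to the right end of this
interval.

\begin{lemma}\label{lem:max}
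The family $\CC_I$ is a maximal collection. It consists of $I$ and the $k(n-k)$
sets $T(p,z)$.
\end{lemma}

\begin{proof}
Let $T=T(p,z)$. We have $p\in I\setminus T\subseteq[p,s-1]$ and
$z\in T\setminus I\subseteq[s,z]$. Hence, in the cyclic order on the symmetric
difference of $I$ and $T$, there is a unique place where an element of
$T\setminus I$ is followed by an element of $I\setminus T$, and these two elements
are $z$ and $p$. So $T$ determines $p$ and $z$ modulo $n$. We have found
$k(n-k)+1$ distinct members of $\CC_I$, and the claim follows from
Lemma~\ref{lem:ws} and Theorem~\ref{thm:OPS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Exactly $n-k$ of the sets $T(p,z)$ satisfy $|I\cap[p,z]|=1$, one for each
$z\notin I$. We show that every other member of $\CC_I$ is an interval or lies in
at least three white polygons, and hence is not a square.

First consider $I$. Let $p\in I$, and let $p^+$ be the next element of $I$. Then
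\[
I-p+(p+1)=I\bigl[\{p\},\{p+1\}\bigr],\qquad
I-p+(p^++1)=I\bigl[[p,p^+-1],[p^+,p^++1]\bigr]
\]
belong to $\CC_I$. So $W(I-p)$ is a polygon for each $p\in I$, and $m(I)=k\ge3$.

Now let $T=T(p,z)$ with $|I\cap[p,z]|\ge2$, and let $s$ be as in the definition of
$T(p,z)$. Then $s<z$. Each element of $I$ in $[p,z]$ is followed by an element of
$[p,z]\setminus I$, so also $p<s-1$. Let $R$ be the set of integers strictly
between $z$ and $p+n$. If in $R$ all elements of $I$ precede all other elements,
then $T$ is an interval. Otherwise let $z'$ be the first element of $R$ which is
not in $I$, and let $p'+n$ be the last element of $R$ which is in $I$. Then
$z<z'<p'+n<p+n$. The following six $k$-sets are of the form $I[X,Y]$:
\[
\begin{array}{l|l|l}
\text{set} & X & Y\\ \hline
T-s+z'      & [p,s]     & [s+1,z']\\
T-s+p       & [p+1,s]   & [s+1,z]\\
T-z+p       & [p+1,s-1] & [s,z-1]\\
T-z+(s-1)   & [p,s-2]   & [s-1,z-1]\\
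T-p'+(s-1)  & [p',s-2]  & [s-1,z]\\
T-p'+z'     & [p',s-1]  & [s,z']
\end{array}
\]
The elements $s,z,p'$ are distinct modulo $n$, and so are $z',p,s-1$. Therefore
$W(T-s)$, $W(T-z)$, and $W(T-p')$ are three different white polygons containing
$T$. This completes the proof of Theorem~\ref{thm:upper}. \qed

\subsection{The smallest example with fewer than $n-3$ squares}

For $k=4$, $n=8$, and $I=1357$, the collection $\CC_I$ consists of the eight
intervals and the nine sets
\[
1357,\qquad 2357,\ 1457,\ 1367,\ 1358,\qquad 3457,\ 1567,\ 1378,\ 1235 .
\]
The first of these has degree $8$, the next four are the squares, and the last
four have degree $6$. No edge is double, and the numbers $e_j$ alternate between
$1$ and $3$. So Proposition~\ref{prop:count} holds with equality. By
Corollary~\ref{cor:iff}, there is no maximal collection with fewer than $n-3$
squares for $n\in\{6,7\}$. Non-regular plabic graphs of such small size have been
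studied before~\cite{KK,GPW}, and we do not claim that this single graph is new.

\end{document}
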